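\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\MinVol}{\operatorname{MinVol}}
\newcommand{\ev}{\operatorname{ev}}
\numberwithin{equation}{section}

\title[Torus fibrations with empty singular locus]{Torus fibrations with empty singular locus\\
- Zero minimal volume up to rational homotopy -}
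\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compatible family of torus fibrations localizes indices on the set which it does not cover. We prove a converse for simply connected manifolds, up to rational homotopy. Suppose that a closed simply connected manifold of dimension $n=7$ or $n\ge 9$ has vanishing Euler characteristic and Pontryagin numbers. Then it receives a tangential rational homotopy equivalence from a closed simply connected manifold which is covered by commuting local free circle actions. In particular, every closed simply connected manifold of odd dimension is rationally equivalent to a manifold of zero minimal volume.
\end{abstract}

\maketitle

\section{Introduction}

When a torus acts on a closed manifold, the indices of natural elliptic operators can be computed near the fixed points. Fujita, Furuta and Yoshida showed that localization of this kind does not need a global action \cite{FFY1,FFY2}. Their input in \cite{FFY2} is a \emph{compatible fibration}, that is, a finite family of torus bundles on open sets which fit together on the overlaps. Under an acyclicity condition the index of a Dirac-type operator is concentrated on the \emph{singular locus}, the set not covered by the family. This suggests a converse question. If the indices vanish, does the manifold carry such a family with empty singular locus?

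The same question is basic in the geometry of collapse. The \emph{minimal volume} $\MinVol(M)$ is the infimum of the volumes of the metrics with sectional curvature in $[-1,1]$ \cite{Gromov}. Cheeger and Gromov proved that it is zero if $M$ is covered by commuting local torus actions of the type called a \emph{polarized $T$-structure} \cite{CG}. If it is zero, then so are the Euler characteristic and the Pontryagin numbers. These are linear combinations of indices of the de Rham operator and of twisted signature operators. Gromov found further obstructions, such as the simplicial volume, but they come from the fundamental group.

For simply connected manifolds the existence problem is open. Paternain and Petean constructed $T$-structures on all simply connected $5$-manifolds, polarized in most cases, and raised the possibility that every simply connected manifold of dimension at least five has an $F$-structure \cite{PP}. Further constructions treat special families \cite{Torres}, or work up to spin cobordism and with only a lower curvature bound \cite{PP2}. The theorems of Rong \cite{Rong} and Cheeger--Rong \cite{CR} produce polarized structures from a metric which already has small volume. We know of no earlier result which applies to arbitrary cohomology rings and Massey products.

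In this paper we solve the problem up to rational homotopy, in dimensions $n=7$ and $n\ge9$. We show that the Euler characteristic and the Pontryagin numbers are the only obstructions which can be read from the rational homotopy type and the rational Pontryagin classes. In odd dimensions there is no such obstruction at all.

The mechanism has two parts. First we use the rotation of the free loop space. Goodwillie proved that its periodic equivariant homology, with rational coefficients, does not see the higher homotopy groups \cite{Goodwillie}. We deduce that our manifold is the target of a normal map of non-zero degree from a principal circle bundle. Secondly we improve this map by surgery, as in Sullivan's realization theorem \cite{Sullivan}. The surgeries destroy the circle action, since the spheres are not invariant. We repair it each time by adding a new circle, which rotates a plane normal to the union of the orbits through the spheres. The connected sum theorem of \cite{PP} is a model for exchanging one circle for another in this way.

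We do not decide whether the given manifold itself has zero minimal volume. Example~\ref{ex:degree} shows that our first step cannot in general be done with degree one.

The paper is arranged as follows. Section~\ref{sec:summary} states the results. Section~\ref{sec:dom} constructs the circle bundle and uses only homotopy theory. Section~\ref{sec:surgery} introduces circle systems and proves a surgery theorem for them. Section~\ref{sec:proof} proves the main theorem, and Section~\ref{sec:ex} gives examples. The appendix contains the proof of the key proposition of Section~\ref{sec:surgery}.

\section{Summary}\label{sec:summary}

The paper has three main results.
\begin{enumerate}
\item A closed simply connected manifold with vanishing Pontryagin numbers is dominated by a circle bundle through a normal map (Proposition~\ref{prop:dom}).
\item A covering by commuting free circle actions survives suitable surgeries up to the middle dimension (Theorem~\ref{thm:surgery}).
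\item Such coverings exist in every rational homotopy type which the characteristic numbers allow (Theorem~\ref{thm:main}).
\end{enumerate}

The coverings are called \emph{circle systems} (Definition~\ref{def:system}). A circle system is a compatible fibration by circle bundles on the whole manifold, in the sense of \cite[Definition~6.1]{FFY2}. It is also a polarized $T$-structure. Hence a closed manifold with a circle system has zero minimal volume by \cite[Theorem~3.1]{CG}; see also \cite{PP}.

All manifolds are smooth. A \emph{rational equivalence} is a map between simply connected spaces which is an isomorphism on rational homology.

\begin{theorem}\label{thm:main}
Let $M$ be a closed simply connected manifold of dimension $n$, where $n=7$ or $n\ge9$, and let $\xi$ be a real vector bundle over $M$. Suppose that the Euler characteristic and the signature of $M$ vanish, and that all Pontryagin numbers $\langle p_{i_1}(\xi)\cdots p_{i_l}(\xi),[M]\rangle$ vanish. Then there exist a closed simply connected manifold $M'$ with a circle system and a rational equivalence $f\colon M'\to M$ such that $TM'$ is stably isomorphic to $f^*\xi$.
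\end{theorem}

\begin{corollary}\label{cor:iff}
For a closed simply connected manifold $M$ of dimension $n=7$ or $n\ge9$ the following are equivalent.
\begin{enumerate}
\item The Euler characteristic and the Pontryagin numbers of $M$ vanish.
\item There is a rational equivalence $f\colon M'\to M$ from a closed manifold with a circle system such that $TM'$ is stably isomorphic to $f^*TM$.
\item There is such an $f$ from a closed manifold with $\MinVol(M')=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} with $\xi=TM$ and the signature theorem give (1)$\Rightarrow$(2). We recalled (2)$\Rightarrow$(3) above. If $\MinVol(M')=0$, then the Euler characteristic and the Pontryagin numbers of $M'$ vanish by Chern--Weil theory. They are equal to $\chi(M)$ and to $\deg f$ times the Pontryagin numbers of $M$.
\end{proof}

\begin{corollary}\label{cor:type}
Let $M$ be a closed simply connected manifold of dimension $n$.
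\begin{enumerate}
\item If $n$ is odd, then $M$ has the rational homotopy type of a closed simply connected manifold of zero minimal volume.
\item If $n\ge10$ is even, then this holds if and only if the Euler characteristic and the signature of $M$ vanish.
\end{enumerate}
\end{corollary}

\begin{proof}
For $n\ge7$ apply Theorem~\ref{thm:main} to the trivial bundle. Necessity in (2) follows from Chern--Weil theory as before. For $n=3$ the rational type is that of $S^3$. For $n=5$ it is determined by $b=b_2(M)$, and is realized by a circle bundle with primitive Euler class over the connected sum of $b+1$ copies of $\CP^2$.
\end{proof}

\section{Domination by circle bundles}\label{sec:dom}

From now on homology and cohomology have rational coefficients, unless we say otherwise.

\begin{proposition}\label{prop:dom}
Let $M$ be a closed simply connected manifold of dimension $n\ge2$, and $\xi$ a real vector bundle over $M$ whose Pontryagin numbers vanish. Then there exist a principal circle bundle $M_0\to Q$ over a closed connected oriented manifold and a map $f_0\colon M_0\to M$ of non-zero degree such that $TM_0$ is stably isomorphic to $f_0^*\xi$.
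\end{proposition}

\subsection{Setting}
Put $B=B\mathrm{Spin}$ if $w_2(\xi)=0$, and $B=B\mathrm{SO}$ otherwise. Replace the classifying map of $\xi$ by a fibration $p\colon X\to B$ with $X\simeq M$. It is onto on $\pi_2$, so its fiber $F$ is simply connected. Let $\CL$ be the space of loops $\gamma\colon S^1\to X$ for which $p\circ\gamma$ is constant. The circle acts on $\CL$ by rotation. We have a principal circle bundle and an evaluation map
\[
\varpi\colon ES^1\times\CL\to \CL_h:=ES^1\times_{S^1}\CL,\qquad
\ev\colon ES^1\times\CL\to X,
\]
and $p\circ\ev=\bar p\circ\varpi$ for a map $\bar p\colon\CL_h\to B$.

These data are universal. If $E\to Y$ is a principal circle bundle and $g\colon E\to X$ covers a map $Y\to B$, then the restriction of $g$ to the orbits defines an equivariant map $E\to\CL$. So $E$ and $g$ are pulled back by a map $Y\to\CL_h$.

Let $\CB=H^*(B)$, with zero differential, and let $\CA=(\CB\otimes\Lambda V,d)$ be a minimal relative Sullivan model of $p$ \cite[\S15]{FHT}. The space $V$ has finite type and lies in degrees $\ge2$. Let $\bar V$ be a copy of $V$ with degrees lowered by one, and let $u$ have degree two. On
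\[
\CC=\CB\otimes\Lambda(V\oplus\bar V)\otimes\Q[u]
\]
define a derivation $s$ of degree $-1$ by $sv=\bar v$ and $s\bar v=su=s\CB=0$. Extend $d$ by $d\bar v=-s\,dv$ and $du=0$, and put $D=d+us$. Then $(\CC,D)$ is a Sullivan algebra of finite type. This is the fiberwise form of the model of Vigu\'e-Poirrier and Burghelea \cite{VB}.

\subsection{The kernel of the transgression}
The next two lemmas are a fiberwise version of a consequence of Goodwillie's theorem. We include the short proofs.

\begin{lemma}\label{lem:alg}
If $a\in\CA$ is a cocycle and $sa$ is exact in $\CC$, then $a$ is cohomologous in $\CA$ to an element of $\CB$.
\end{lemma}

\begin{proof}
Give $\bar V$ the weight $1$, $u$ the weight $-1$, and $\CA$ the weight $0$. Then $D$ preserves weights, so $sa=Db$ with $b$ of weight $1$. Thus $a-ub$ is a cocycle of weight $0$. The subalgebra of weight $0$ is freely generated over $\CB$ by the elements $v$ and $u\bar v$, and hence also by the elements $v$ and $Dv=dv+u\bar v$. Its cohomology is therefore $\CB$. So $a-ub=\beta+Dc$ with $\beta\in\CB$ and $c$ of weight $0$. Setting $u=0$ gives the claim.
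\end{proof}

\begin{lemma}\label{lem:kernel}
The kernel of $\varpi_!\ev^*\colon H^n(X)\to H^{n-1}(\CL_h)$ is contained in $p^*H^n(B)$.
\end{lemma}

\begin{proof}
Let $X_0\to B_0$ be the spatial realization of $\CB\to\CA$. It is a rationalization of $p$. Evaluation fibers $\CL$ over $X$ with connected fiber $\Omega F$. By the Serre spectral sequence, replacing $X\to B$ by $X_0\to B_0$ does not change the rational cohomology of $\CL$, nor that of $\CL_h$. So we may work with $X_0\to B_0$.

The spatial realization of $\CC$ has the model $\CC$ \cite[Theorem~10.1]{BG}. Let $Y$ be its homotopy pull-back along $K(\Z,2)\to K(\Q,2)$, with respect to the class $u$. Then $Y$ has the same model, and there is a principal circle bundle $E\to Y$ with Euler class $u$. It has the model $\CC\otimes\Lambda(t)$, where $Dt=u$. The formula
\[
a\longmapsto a-t\,sa
\]
defines a homomorphism $\CA\to\CC\otimes\Lambda(t)$ of differential algebras over $\CB$. By adjunction it gives a map $g\colon E\to X_0$ covering a map $Y\to B_0$.

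Suppose that $\varpi_!\ev^*[a]=0$. By universality the fiber integral of $g^*[a]$ vanishes. By the Gysin sequence $g^*[a]$ comes from $Y$, which means that $sa$ is exact in $\CC$. Now apply Lemma~\ref{lem:alg}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dom}]
The hypothesis on $\xi$ says that $p^*H^n(B)=0$. So $\varpi_!\ev^*\alpha\ne0$ for a generator $\alpha$ of $H^n(X)$.

Consider closed manifolds $Q$ with a map to $\CL_h$ and a stable isomorphism between $TQ$ and the bundle induced from $B$ by $\bar p$. Their bordism groups are the homotopy groups of a Thom spectrum, so rationally they equal $H_*(\CL_h)$. Hence there is such a $Q$, of dimension $n-1$, on which $\varpi_!\ev^*\alpha$ does not vanish. We may take it connected. Let $M_0\to Q$ be the induced circle bundle, and $f_0$ the map given by $\ev$. Its degree is not zero. Since $TM_0$ is the sum of the pull-back of $TQ$ and a trivial line, and $p\circ\ev=\bar p\circ\varpi$, the bundle $TM_0$ is stably isomorphic to $f_0^*\xi$.
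\end{proof}

\section{Circle systems and surgery}\label{sec:surgery}

\subsection{Circle systems}
Let $N$ be a closed $n$-manifold.

\begin{definition}\label{def:system}
A \emph{circle system} on $N$ consists of smooth functions $\rho_1,\dots,\rho_r\ge0$ without a common zero, and of a free circle action on each \emph{member} $U_i=\{\rho_i>0\}$, with the following properties.
\begin{enumerate}
\item The $i$-th action preserves $\rho_j|_{U_i}$ for every $j$.
\item The $i$-th and the $j$-th actions commute on $U_i\cap U_j$.
\item For each $I\subset\{1,\dots,r\}$, the orbits of the torus $T^I$ on $U_I=\bigcap_{i\in I}U_i$ have locally constant dimension.
\end{enumerate}
The system is \emph{free} if $T^I$ acts freely on $U_I$ for every $I$. Members are allowed to be empty.
\end{definition}

By (1), each $U_I$ is invariant under the actions which belong to $I$. A free circle action on $N$ is a free system with one member.

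\subsection{The surgery theorem}
A submanifold is \emph{framed} if its normal bundle is trivialized. \emph{Round surgery} along a framed $S^1\times S^j$ replaces $S^1\times S^j\times D^{n-j-1}$ by $S^1\times D^{j+1}\times S^{n-j-2}$.

\begin{theorem}\label{thm:surgery}
Suppose that $N$ has a free circle system with $r$ members. Let $Y\subset N$ be a closed framed submanifold whose components have dimensions between $1$ and $k$, where
\begin{equation}\label{eq:dim}
2k\le n,\qquad k+r+2\le n .
\end{equation}
Assume one of the following.
\begin{enumerate}
\item[(a)] $n$ is odd, the components of $Y$ are spheres, and $N'$ is obtained by surgery along $Y$.
\item[(b)] Each component has the form $S^1\times S^j$, and $N'$ is obtained by round surgery along $Y$.
\end{enumerate}
Then $N'$ has a circle system. If $2k+1<n$, then it has a free circle system with $r+1$ members.
\end{theorem}

We say that $Y$ \emph{lies in a page} if it has an open neighborhood $W\cong S^1\times Y\times\R^l$ with the following two properties. First, $Y=\{1\}\times Y\times\{0\}$, with the product framing up to homotopy. Secondly, every member which meets $W$ acts there by rotation of the first factor. The number $l$ depends on the component of $Y$.

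\begin{proposition}\label{prop:key}
Suppose that $N$ has a free circle system with $r$ members, and that $Y$ is a closed framed submanifold of dimension at most $k$, where $k$ satisfies \eqref{eq:dim}. Then, after an isotopy, $Y$ lies in a page of some circle system on $N$. If $2k+1<n$, this system can be chosen free with $r+1$ members, of which only the last meets $W$.
\end{proposition}

The proof is given in Appendix~\ref{app}.

\begin{proof}[Proof of Theorem~\ref{thm:surgery} assuming Proposition~\ref{prop:key}]
We work near one component of $Y$, and write $x$ for the coordinate in $\R^l$. Multiply all $\rho_i$ by a function of $|x|$ which vanishes exactly for $|x|\le4$ and equals $1$ for $|x|\geq 5$. Add a member $\{2<|x|<6\}$, on which the circle rotates the first factor of $W$.

Perform the surgery in $\{|x|<1\}$, using the tubular neighborhood formed by a disc in $\R\times\R^l$. Let $E$ be the result of the surgery on $\{|x|<3\}$. It remains to cover $E$. We define a circle action $b$ on $E$. It comes from an action on $Y\times\R^l$ which preserves $|x|$, so it commutes with the rotation on $\{2<|x|<3\}$.

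In case (b), let $b$ rotate the circle factor of $Y=S^1\times S^j$. It extends to a free action on $E$, and we add $E$ as a member.

In case (a) we have $Y=S^j$ and $j+l=n-1$, which is even. The new piece is $D^{j+1}\times S^l$.
\begin{itemize}
\item If $j$ is odd, let $b$ be the Hopf action on $S^j$, extended linearly to $D^{j+1}$. Its fixed set in $E$ is $P=\{0\}\times S^l$.
\item If $j$ is even, let $b$ be the scalar multiplication on $\R^l=\C^{l/2}$, extended to $S^l\subset\R\times\C^{l/2}$. Its fixed set $P$ is the union of a cylinder on $S^j$ and $D^{j+1}\times S^0$. So $P=S^{j+1}$.
\end{itemize}
In both cases $P$ is a sphere of odd dimension, and $b$ is free outside $P$. Moreover $P$ has a neighborhood $P\times\C^m$ on which $b$ is the scalar multiplication. Let $b'$ be the Hopf action on the factor $P$. We add two members: the tube of radius $2$ about $P$ with the action $b'$, and the complement in $E$ of the closed tube of radius $1$ with the action $b$. Their functions are cut-off functions of $|x|$ and of the radius. On each overlap involving $b$ two circles generate a free action of $T^2$. So we have a circle system.

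If $2k+1<n$, we add the function of the $b$-member to $\rho_1$, and the functions of the other new members to $\rho_{r+1}$. The members which we merge are disjoint or carry the same action. The result is a free system with $r+1$ members.
\end{proof}

In even dimensions a single surgery changes the Euler characteristic, so we do the surgeries in pairs. We use Asimov's fundamental lemma of round handles \cite{Asimov} in the following form.

\begin{lemma}[Asimov]\label{lem:asimov}
In a connected manifold, surgery along two disjoint framed spheres of dimensions $j\ge1$ and $j+1$ has the same result as round surgery along a framed $S^1\times S^j$.
\end{lemma}

For several disjoint pairs of spheres of codimension at least three, we apply the lemma in disjoint connected neighborhoods of the pairs. We then obtain disjoint copies of $S^1\times S^j$.

\section{Proof of the main theorem}\label{sec:proof}

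\subsection{Rational surgery}
We consider maps $f\colon N\to M$ of non-zero degree from closed connected oriented $n$-manifolds, with a stable isomorphism $TN\cong f^*\xi$. We regard $f$ as an inclusion. Let $K_j$ be the kernel of $H_j(N)\to H_j(M)$. We recall four standard facts.

\smallskip
(S1) The map $f_*$ is onto, so $K_j=H_{j+1}(M,N)$. The intersection pairing $K_j\times K_{n-j}\to\Q$ is perfect. If $n=2m$, the intersection form of $N$ is the orthogonal sum of the form on $K_m$ and a non-zero multiple of the form of $M$.

\smallskip
(S2) Suppose that $N$ is simply connected, $k\ge2$, and $K_j=0$ for $j<k$. Then $\pi_{j+1}(M,N)\otimes\Q\to K_j$ is onto for $j=k$ and $j=k+1$. Indeed, the rationalized pair is $k$-connected. By the Blakers--Massey theorem its homotopy groups map onto those of the cofiber in degrees $\le k+2$. The Hurewicz map of the cofiber is onto in these degrees.

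\smallskip
(S3) An element of $\pi_{j+1}(M,N)$ with $2j\le n$ determines a regular homotopy class of framed immersions of $S^j$. If we do surgery along an embedding in this class, then $f$ and the bundle isomorphism extend over the trace \cite[Theorem~1.1]{Wall}. If $2j<n$, embeddings exist by general position. We call the sphere \emph{trivial} if the element is zero.

\smallskip
(S4) Let $T$ be the trace of surgery along disjoint spheres, and $N'$ the result, with kernels $K'_j$. Each $j$-sphere gives one generator of $H_{j+1}(T,N)$, which maps to its class in $K_j$, and one generator of $H_{n-j}(T,N')$. Suppose that the $j$-spheres form a basis of $K_j$ for all $j<k$, and span $K_j$ for $j=k$. Then the exact sequence of $(M,T,N)$ gives
\begin{equation}\label{eq:trace}
H_i(M,T)=0\qquad(i\le k+1).
\end{equation}
If in addition all spheres have dimension at most $n-k-2$, then the exact sequence of $(M,T,N')$ gives $K'_j=0$ for $j\le k$.

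\subsection{Below the middle dimension}
Write $n=2m+1$ with $m\ge3$, or $n=2m$ with $m\ge5$. We start with the map $f_0\colon M_0\to M$ of Proposition~\ref{prop:dom}, and with the free system with one member on $M_0$.

\begin{lemma}\label{lem:below}
By surgery we can reach a simply connected $N$ with $K_j=0$ for $j\le m-2$ and $\chi(N)=0$. It has a free circle system with $n-m-2$ members.
\end{lemma}

\begin{proof}
At stage $1$ we do surgery along circles which generate the fundamental group. At a stage $k\ge2$ we do surgery along $k$-spheres which form a basis of $K_k$. They exist by (S2) and (S3). All the spheres which we use have codimension at least three, so the manifold is simply connected from stage $1$ on.

Let $n$ be odd. We perform the stages $k=1,\dots,m-2$. Before stage $k$ we have a free system with $k$ members, and $2k+2\le n$. So Theorem~\ref{thm:surgery}(a) gives a free system with $k+1$ members after it. We end with $m-1$ members, and (S4) gives the vanishing of the kernels.

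Let $n$ be even. Now we accompany each $k$-sphere by a trivial $(k+1)$-sphere. Such a pair does not change the Euler characteristic, which is zero for $M_0$. We perform the stages $k=1,\dots,m-4$, using Lemma~\ref{lem:asimov} and Theorem~\ref{thm:surgery}(b). We then have $m-3$ members. Since $m-3\ge2$, (S2) allows us to perform the stages $m-3$ and $m-2$ at once. We take spheres which form bases of $K_{m-3}$ and $K_{m-2}$, each with its trivial companion. The round surgeries are along submanifolds of dimension at most $m-1$. So Theorem~\ref{thm:surgery}(b) gives a free system with $m-2$ members. By (S4) with $k=m-2$, the kernels vanish in degrees $\le m-2$.
\end{proof}

\subsection{The middle dimension}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N$ be as in Lemma~\ref{lem:below}. By (S2), both $K_{m-1}$ and $K_m$ are spanned by spheres. We choose disjoint framed spheres as in (S3), beginning with $(m-1)$-spheres which form a basis of $K_{m-1}$.

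If $n$ is odd, we add $m$-spheres which form a basis of $K_m$.

Let $n$ be even. Since $\chi(N)=\chi(M)=0$, duality gives $\dim K_m=2\dim K_{m-1}$. The form on $K_m$ has a Lagrangian subspace. This is clear if $m$ is odd. If $m$ is even, then $N$ has signature zero, because it is cobordant to $M_0$, which bounds a disc bundle. An integral unimodular form of signature zero is hyperbolic over $\Q$. So the forms of $N$ and $M$ are hyperbolic, and so is $K_m$ by (S1) and Witt cancellation.

Choose elements of $\pi_{m+1}(M,N)$ which map to a basis of a Lagrangian subspace. Their intersection numbers vanish. After we multiply them by two, so do their self-intersection invariants \cite[Theorem~5.2]{Wall}. By the Whitney trick they are represented by disjoint framed embedded $m$-spheres. These miss the $(m-1)$-spheres by general position. There are as many $m$-spheres as $(m-1)$-spheres, and we pair them.

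Let $M'$ be the result of surgery along all the chosen spheres. It is simply connected. The inequalities \eqref{eq:dim} hold with $k=m$ and $r=n-m-2$. So $M'$ has a circle system, by Theorem~\ref{thm:surgery}(a) if $n$ is odd, and by Lemma~\ref{lem:asimov} and Theorem~\ref{thm:surgery}(b) if $n$ is even.

It remains to show that the new kernels $K'_j$ vanish. Put $l=n-m$. By \eqref{eq:trace} we have $H_i(M,T)=0$ for $i\le l$. Also $H_i(T,M')=0$ for $i<l$. Hence $K'_j=0$ for $j\le l-2$, and $K'_{l-1}$ is the cokernel of
\[
H_{l+1}(M,T)\longrightarrow H_l(T,M').
\]
The target has one generator for each $m$-sphere. The composite of this map with $K_l=H_{l+1}(M,N)\to H_{l+1}(M,T)$ records the intersection numbers with the $m$-spheres. These spheres are linearly independent in $K_m$, so the composite is onto by (S1). Thus $K'_j=0$ for $j\le l-1$, and by duality also for $j\ge m+1$. If $n$ is odd, this covers all degrees. If $n$ is even, then $K'_m=0$ as well, since $\chi(M')=0=\chi(M)$.
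\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
Some hypothesis on the fundamental group is necessary. A closed hyperbolic manifold of odd dimension has vanishing Euler characteristic and Pontryagin numbers. However, any closed manifold which maps to it with non-zero degree has positive simplicial volume, and hence positive minimal volume \cite{Gromov}.
\end{example}

\begin{example}\label{ex:degree}
Let $M$ be the connected sum of $\CP^5$ and three copies of $S^3\times S^7$. It satisfies the conditions of Corollary~\ref{cor:iff}. The generator $x$ of $H^2(M;\Z/5)$ satisfies $x^5=P^1x\ne0$, where $P^1$ is the Steenrod operation. Let $\pi\colon M_0\to Q$ be a principal circle bundle of total dimension ten, and $f_0\colon M_0\to M$ a map. The Gysin map $\pi_!$ commutes with $P^1$, and $P^1$ vanishes on classes of degree one. Hence $\pi_!f_0^*x^5=P^1\pi_!f_0^*x=0$, and $\deg f_0$ is divisible by $5$. So Proposition~\ref{prop:dom} has no version with degree one.
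\end{example}

\appendix
\section{Proof of Proposition~\ref{prop:key}}\label{app}

We construct an invariant immersed submanifold $Z$ of codimension two which contains $Y$. The new circle rotates the normal plane of $Z$. Let $X_i$ generate the $i$-th action, with period $2\pi$. Let $e_1,\dots,e_q$ be the framing of $Y$. The number $q$ depends on the component, and $q\ge r+2$.

\subsection{Thin orbits}
Multiply the $\rho_i$ by generic positive constants, and then divide them by their sum. By Sard's theorem, the subset of $U_I$ on which all $\rho_i$ with $i\in I$ are equal is a submanifold of codimension $|I|-1$. For $p\in N$ let $I(p)$ be the set of $i$ for which $\rho_i(p)$ is maximal. We call $T^{I(p)}p$ the \emph{thin orbit} of $p$. The set $I(p)$ is constant along it.

Put $s=1/4r$. For small $\eta>0$ the sets
\[
U_i(\eta)=\{\rho_i>\rho_j-\eta\ \text{ for all }j\}
\]
have closures in $\{\rho_i>3s\}$. They are the members of a free circle system with the functions $\rho^\eta_i=\prod_j\chi(\rho_i-\rho_j+\eta)$, where $\chi\ge0$ is smooth and positive exactly on $(0,\infty)$.

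Let $V=Y\times\R^{q-r}$ be the open submanifold of dimension $n-r$ spanned along $Y$ by $e_{r+1},\dots,e_q$.

\begin{lemma}\label{lem:position}
After an isotopy of $Y$ and $V$ the following hold.
\begin{enumerate}
\item There are vector fields $\tilde X_1,\dots,\tilde X_r$ near $Y$ which span a complement of $TV$, with $\tilde X_i=X_i$ where $\rho_i>s/2$.
\item Each thin orbit meets $Y$ in at most two points, and in at most one point if $2k+1<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Triangulate $Y$ so finely that there are subcomplexes $Y_i\subset U_i$ containing $Y\cap\{\rho_i\ge s/4\}$. On each simplex, the fields $X_i$ for which it lies in $Y_i$ are independent. The space of their completions to an $r$-frame is $(n-r-1)$-connected, and $k\le n-r-2$. By induction over the skeleta we obtain an $r$-frame $(\tilde X_i)$ along $Y$ with $\tilde X_i=X_i$ on $Y_i$. For the same reason it is homotopic to $(e_1,\dots,e_r)$. Smooth it and extend it to an $r$-frame on a neighborhood $O$ of $Y$, with $\tilde X_i=X_i$ where $\rho_i>s/2$. We may assume $V\subset O$.

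We use Gromov's theorem on directed embeddings \cite[Theorem~4.5.1]{EM}, which is closely related to the compression theorem \cite{RS}. It says that if the tangent plane field of an embedded open manifold is homotopic into an open subset of the Grassmann bundle, then the embedding is isotopic to one whose tangent planes lie in that subset. We apply it in $O$ to the set of planes transverse to the span of the $\tilde X_i$. This gives (1).

The $l$-tuples of distinct points on a thin orbit with $I(p)=I$ lie in a submanifold of $N^l$ of codimension
\[
(|I|-1)+(l-1)(n-|I|).
\]
For $l=2$ this is $n-1$. For $l=3$ it is at least $2n-r-1\ge n+k+1>3k$. So a small generic perturbation gives (2), and it preserves (1) near $Y$.
\end{proof}

\subsection{Unwrapping the orbits}
We write points of $V\times T^r$ as $(y,x,t)$, with $y\in Y$ and $t_i\in\R/2\pi\Z$. Consider the compact set
\[
K=\{(y,0,t)\mid t\in T^{I(y)}\}.
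\]

\begin{lemma}\label{lem:model}
For small $\delta>0$ there is a local diffeomorphism $\Phi$ from
\[
\CO=\{(y,x,t)\mid |x|<\delta,\ \text{and for each $i$ either }|t_i|<\delta\text{ or }\rho_i(y)>3s\}
\]
to $N$ which restricts to the inclusion on $V$, and sends $\partial/\partial t_i$ to $X_i$ where $\rho_i(y)>3s$. On a neighborhood of $K$ it is at most two-to-one, and it is injective there if $2k+1<n$.
\end{lemma}

\begin{proof}
Call a function or a vector field near $Y$ \emph{locally invariant} if, for each $i$, its Lie derivative along $X_i$ vanishes where $\rho_i>s$. Let $y\in Y$ and $I=\{i\mid\rho_i(y)\ge s\}$. Near $y$ we have $\rho_j<s$ for $j\notin I$, and the commuting fields $X_i$ with $i\in I$ are independent modulo $TV$. So near $y$ any function or vector field along $V$ has a locally invariant extension. In particular there are locally invariant partitions of unity near $Y$. For $j\in I$ we extend $\tilde X_j|_V$ by $X_j$ itself. After patching we may therefore assume that each $\tilde X_j$ is locally invariant and equals $X_j$ where $\rho_j>s$.

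Let $\varphi^j$ be the flow of $\tilde X_j$, and put
\[
\Phi_0(y,x,t)=\varphi^1_{t_1}\circ\cdots\circ\varphi^r_{t_r}(y,x)\qquad(|x|<\delta,\ |t_i|<\delta).
\]
This is an open embedding for small $\delta$. Where $\rho_i(y)>2s$ all the flows commute with $X_i$, so $\partial\Phi_0/\partial t_i=X_i$.

For $(y,x,t)\in\CO$ let $I=\{i\mid\rho_i(y)>3s\}$. Write $t=t'+t''$, with $t'\in T^I$ and $t''_i=0$ for $i\in I$, and put $\Phi(y,x,t)=t'\cdot\Phi_0(y,x,t'')$. By the previous paragraph the formulas agree where $I$ changes. So $\Phi$ is a local diffeomorphism.

On $K$ we have $\Phi(y,0,t)=t\cdot y$. The tori act freely, so Lemma~\ref{lem:position}(2) bounds the number of preimages in $K$. Since $K$ is compact and $\Phi$ is locally injective, the same bound holds on a neighborhood of $K$.
\end{proof}

\subsection{The invariant sheet}
Take smooth functions $\lambda_i\ge0$ on $Y$ which vanish on $U_i(2\eta)$ and are positive outside $U_i(3\eta)$. Write $x=(x',x'')\in\R^{q-r-1}\times\R$, so that $x''$ corresponds to $e_q$. Put
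\[
h=|x'|^2+\sum_i\lambda_i(y)(1-\cos t_i),\qquad \phi=h-\epsilon^2+\sqrt{-1}\,x'',
\]
where $\epsilon^2$ is a small regular value of $h$. Then $Z=\phi^{-1}(0)$ is a closed manifold of dimension $n-2$. If $\eta$ and then $\epsilon$ are small, it lies in the neighborhood of $K$ given by Lemma~\ref{lem:model}. As $q-r-1\ge1$, it contains a parallel copy
\[
Y'=\{x'=(\epsilon,0,\dots,0),\ x''=0,\ t=0\}
\]
of $Y$, on which $\Phi$ is injective.

We have $\rho_j\circ\Phi=\rho_j(y)$ on $\{h=0,\ x''=0\}$. Hence, for small $\epsilon$, a point near $Z$ which maps into $U_i(\eta)$ has $\lambda_i(y)=0$. So over $U_i(\eta)$ the $i$-th action lifts to a neighborhood $\{|\phi|<\epsilon'\}$ of $Z$, and it preserves $\phi$. We replace $\CO$ by this neighborhood.

An object on $N$ or $\CO$ is now called \emph{invariant} if for each $i$ it is preserved by the $i$-th action over $U_i(\eta)$. We decrease $\eta$ finitely many times without further notice. An invariant metric on $N$ is obtained by averaging over one circle after another, with cut-off functions of the $\rho_i$.

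Invariant bump functions exist as well. Given $z\in\CO$, let $I$ be the set of $i$ with $\Phi(z)\in\overline{U_i(\eta')}$, where $\eta'<\eta$. A $T^I$-invariant function supported close to the orbit $T^Iz$ is invariant for $\eta'$. Note that $\Phi$ is injective on this orbit, because $T^I$ acts freely on $U_I$.

\begin{lemma}\label{lem:sheet}
After a small invariant perturbation of $\phi$, a neighborhood of $Z$ is identified with the product of $Z$ and a disc, with the following properties.
\begin{enumerate}
\item The second projection is $\phi$, and the first is equivariant.
\item The set of points of $N$ with two preimages is a bundle over a closed manifold $\Sigma$ with fiber the product of two discs. Its fiber coordinates $\phi_1,\phi_2$ are the values of $\phi$ at the two preimages. The rotation of the disc at the first preimage rotates $\phi_1$ and fixes $\phi_2$ and the projection to $\Sigma$, and similarly at the second.
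\end{enumerate}
The radius of the disc can be taken arbitrarily small.
\end{lemma}

\begin{proof}
The pairs of distinct points of $Z$ with the same image form a compact set. The two points of a pair lie on different orbits, so they are separated by invariant bump functions. Thus there are finitely many invariant functions $\psi_a$ such that, for $\phi_c=\phi+\sum c_a\psi_a$ with $c_a\in\C$, the map
\[
(z_1,z_2,c)\longmapsto(\phi_c(z_1),\phi_c(z_2))\in\C^2
\]
is a submersion near these pairs. Here $(z_1,z_2)$ runs over the $n$-manifold of pairs of distinct points of $\CO$ with the same image. For small generic $c$ the immersion $\Phi|_Z$ becomes self-transverse. The perturbation moves $Z$, and with it $Y'$, by a small isotopy.

The double points now form a closed invariant submanifold $\Sigma\subset N$ of codimension four. It is locally defined by $\phi_1=\phi_2=0$. An invariant metric $g$ gives an equivariant retraction $\varrho$ of a tubular neighborhood onto $\Sigma$. Using a cut-off function of $|\phi_1|^2+|\phi_2|^2$, change $g$ near $\Sigma$ into the invariant metric
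\[
\varrho^*(g|_\Sigma)+|d\phi_1|^2+|d\phi_2|^2 .
\]
Take as first projection the normal projection onto $Z$ for the metric $\Phi^*g$. Then (1) holds. Near $\Sigma$ the metric is a product, and for a small radius all points with two preimages are near $\Sigma$. This gives (2).
\end{proof}

\subsection{The new system}
Using bump functions, choose an invariant partition of unity $\{\sigma_\beta\}$ on $Z$ such that $\Phi$ is injective near the support of each $\sigma_\beta$. Choose also a function $\theta\colon Z\to[0,1]$, equal to $1$ near $Y'$, such that $\Phi$ is injective near its support. The function $\theta$ need not be invariant. Now take the radius in Lemma~\ref{lem:sheet} very small. Rescale $\phi$ to a coordinate $w$, so that the neighborhood is $Z\times\{|w|<10\}$.

Let $\kappa\colon N\to N$ be the equivariant map which, at each preimage, multiplies $w$ by a function of $|w|$ equal to $0$ on $[0,8]$ and to $1$ on $[9,10)$. It is well defined by Lemma~\ref{lem:sheet}(2), and it moves points very little. It induces a map of $Z$, which contracts the coordinate of the other branch near the double points. We compose $\sigma_\beta$ and $\theta$ with this map. They keep the properties above. In addition they become invariant under the rotation of the other branch, wherever the coordinate of that branch has modulus less than $8$.

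Fix smooth functions $\mu,\nu,\nu'$ of $|w|$ with values in $[0,1]$ as follows.
\begin{itemize}
\item $\mu$ vanishes exactly on $[2,6]$ and equals $1$ outside $(1,7)$.
\item $\nu$ is positive exactly on $(1,7)$.
\item $\nu'$ is supported in $(2,6)$ and equals $1$ on $[3,5]$.
\end{itemize}
We replace the function of the $i$-th member by
\[
\hat\rho_i=(\rho_i^{\eta/2}\circ\kappa)\cdot\prod\mu(|w|),
\]
where the product runs over the preimages of the point. The new member lies in $U_i(\eta)$, and we keep the $i$-th action on it. The function $\hat\rho_i$ is invariant. It is also preserved by the rotation of $w$ on $\{|w|<8\}$.

Suppose first that $2k+1<n$. Then $\Phi$ is injective. We add one member, with the function $\nu(|w|)$ and with the rotation of $w$ as its action. The old circles commute with this rotation and fix $w$. So we obtain a free system with $r+1$ members, of which only the last meets $\{2<|w|<6\}$.

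In general we add one member for each $\beta$. For a point $(z,w)$ put $\Theta(z,w)=\theta(z^*)\nu'(|w^*|)$ if there is a second point $(z^*,w^*)$ with the same image, and $\Theta(z,w)=0$ otherwise. The function
\[
\sigma_\beta(z)\,\nu(|w|)\,\bigl(1-\Theta(z,w)\bigr)
\]
is supported in a set on which $\Phi$ is injective, so it defines a smooth function on $N$. This is the function of the new member, and the action is the rotation of $w$. We check that we have a circle system.
\begin{itemize}
\item The members cover $N$. Indeed, a point at which all $\hat\rho_i$ vanish has a preimage with $2\le|w|\le6$. If $\Theta<1$ at this preimage, it gives a member containing the point. If $\Theta=1$, the other preimage does so, because $\Phi$ does not identify two points over the support of $\theta$.
\item All the functions are preserved by the rotations on the new members, by our use of $\kappa$. They are preserved by the old circles on the sets $\{\hat\rho_i>0\}$, since $\Theta=0$ there.
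\item On an overlap, two rotations either coincide or rotate the two coordinates $\phi_1,\phi_2$, and this alternative is locally constant. The old circles commute with the rotations and fix these coordinates. So all actions commute, and the orbits have locally constant dimension.
\end{itemize}

In both cases let $Z'$ be a neighborhood of $Y'$ in $Z$ on which $\theta=1$. On the image of
\[
Z'\times\{3<|w|<5\}\cong S^1\times Z'\times(3,5)
\]
the old members are absent. So are the members of the other branch, because of the factor $1-\Theta$. Hence every member which meets this set acts by rotation of the first factor.

Finally, $\Phi(Y'\times\{4\})$ is isotopic to $Y$. The hypersurface $\{\operatorname{Im}\phi=0\}$ which contains it is a small perturbation of $\{x''=0\}$. So the rotation field along it is homotopic to $e_q$ through nowhere zero normal fields. The framing is therefore homotopic to one formed by the rotation field and a framing in $Z'\times(3,5)$. A tubular neighborhood in $Z'\times(3,5)$, multiplied by $S^1$, is the required set $W$. \qed

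\end{document}
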